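\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\OC}{\mathcal{OC}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\geqs}{\geqslant}
\newcommand{\leqs}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\title{OCHA and the contour of a planar tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hoefel's theorem that the OCHA operad is quasi-isomorphic, as a module over the
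$L_\infty$ operad, to the operad generated by the top-dimensional homology classes of the swiss-cheese operad.
The proof reduces to the invertibility of two triangular matrices attached to a planar tree, and it gives a
formula for the quasi-isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

An open-closed homotopy algebra, or OCHA, consists of an $L_\infty$-algebra $L$, an $A_\infty$-algebra $A$ and
compatible operations $L^{\otimes p}\otimes A^{\otimes q}\to A$. Kajiura and Stasheff \cite{KS06} extracted this
structure from open-closed string field theory. Hoefel \cite{Hoe09} compared its operad $\OC_\infty$ with Voronov's
swiss-cheese operad $\SC$ \cite{Vor99}. Write $\OC$ for the suboperad of $H_\bullet(\SC)$ generated by the Lie bracket,
the associative product and the map from the closed colour to the open one, and $\cL_\infty$ for the operad of
$L_\infty$-algebras. The purpose of this note is to give a short proof of his main result.

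\begin{thm*}[Hoefel]
The differential graded $\cL_\infty$-module $\OC_\infty$ admits a quasi-isomorphism $\mu:\OC_\infty\to\OC$.
\end{thm*}

The full statement, Theorem \ref{main}, also says that $\mu$ takes the expected values on composites of the three
generators and identifies $H^\bullet(\OC_\infty)$ with $\OC$ as an operad.

The proof in \cite{Hoe09} identifies the open part of $\OC_\infty$ with a row of the spectral sequence of Kontsevich's
compactified configuration spaces. The closest later work is by Hoefel and Livernet \cite{HL12}. They prove that
$H_0(\SC)$ is Koszul as a quadratic-linear operad, so that, up to suspension, $\OC_\infty$ resolves the differential
graded operad $H_0(\SC)^!$. They then compute the homology of the latter and show that it is formal as an algebra in
2-collections, though not as an operad. Related results on the whole spectral sequence are in \cite{Dol11,HL13}.

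The argument below needs no compactification, no Koszul duality theory and no comparison of orientations. We first discard
all trees containing an $L_\infty$ vertex. What remains is a complex $\cM$ of planar trees, whose cohomology is
one-dimensional in each arity: when a closed input is forgotten, the trees lying over a given tree are the cells of a
disk. A unipotent change of basis then identifies the open part of $\OC_\infty$ with the free $\cL_\infty$-module on the
complex $\cM$. This constructs $\mu$ and shows at the same time that it is a quasi-isomorphism.

Both steps adapt known ideas. Forgetting a point is the method of Fadell and Neuwirth \cite{FN62}, and its combinatorial
form is a familiar device for tree complexes. The change of basis is a module version of Sullivan's splitting of a free
algebra into minimal and contractible parts \cite{Sul77}. The analogue of Proposition \ref{disk} in which a vertex records
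only the \emph{number} of its closed inputs is the contractibility of the weighted trees complex, due to Lipshitz,
Ozsv\'ath and Thurston \cite[Theorem 5.2]{LOT}; here the inputs must keep their labels.

Sections \ref{sc} and \ref{ocha} describe the two operads. Section \ref{trees} computes the cohomology of $\cM$, and
section \ref{quism} constructs $\mu$. Besides F. Cohen's description of the homology of the little disks operad, we use the
classical resolutions of the Lie and associative operads. The Appendix reproves those two by the method of section
\ref{trees}.

\subsection*{Notation and Conventions}
The ground field $k$ has characteristic zero. Differentials have degree $1$, and the homology group $H_i$ of a space is
placed in degree $-i$. As in \cite{Hoe09}, closed inputs are permuted by the symmetric group while open inputs keep
their order. For the version in which the $q$ open inputs are also permuted, tensor everything with $k[S_q]$.

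Let $X=\{X(r,q)\}$ be a family of complexes with $S_r$-actions and let $\mathcal P$ be an operad in the closed colour.
We write $X\circ\mathcal P$ for the free right $\mathcal P$-module on $X$. It is spanned by the expressions
$x(y_1,\dots,y_r)$, with $x\in X(r,q)$ and $y_i\in\mathcal P$, where the inputs of the $y_i$ are labelled by
$1,\dots,p$ and one takes $S_r$-coinvariants. In characteristic zero, the K\"unneth formula shows that $\circ$
preserves quasi-isomorphisms in both variables. Composition of maps is written by juxtaposition.

\section{The homology swiss-cheese operad}\label{sc}

Let $\cD$ be the little disks operad, $l_2$ the standard generator of $H_1(\cD(2))$, and $\cL\subset H_\bullet(\cD)$ the
suboperad generated by $l_2$. We use Cohen's theorem, that $H_\bullet(\cD)$ is the Gerstenhaber operad, in the following
form.

\begin{thm}[F. Cohen \cite{Coh76}; see also {\cite[\S13.3]{LV12}}]\label{cohen}
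The operad $\cL$ is presented by the symmetric generator $l_2$ and the Jacobi identity. Each $\cD(p)$ is connected, and
composition is an isomorphism $H_0(\cD)\circ\cL\to H_\bullet(\cD)$.
\end{thm}

The operations of $\SC$ with closed output form the operad $\cD$. Those with open output form the spaces $\SC(p,q;o)$,
$p+q\geqs1$. A point of $\SC(p,q;o)$ is a configuration, in the unit upper semi-disk, of $p$ labelled disks and of $q$
semi-disks centred on the diameter and numbered from left to right, all with disjoint interiors. Let $n_{1,0}$ and
$n_{0,2}$ be the classes of a point in $\SC(1,0;o)$ and $\SC(0,2;o)$.

\begin{defi}
The operad $\OC\subset H_\bullet(\SC)$ is generated by $l_2$, $n_{1,0}$ and $n_{0,2}$. Its part with closed output is
$\cL$, and we call $\cN$ its part with open output. We also put $\cZ(p,q)=H_0(\SC(p,q;o))$.
\end{defi}

\begin{lem}\label{target}
Each $\cZ(p,q)$ is one-dimensional, and composition is an isomorphism $\cZ\circ\cL\to\cN$.
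\end{lem}

\begin{proof}
Replacing the disks and semi-disks by their centres is a homotopy equivalence from $\SC(p,q;o)$ to the product of a
convex set with the configuration space of $p$ points in the open semi-disk. So $\SC(0,q;o)$ is contractible, and for
fixed $c\in\SC(1,q;o)$ the maps $\cD(p)\to\SC(p,q;o)$, $x\mapsto c\circ_1x$, are homotopy equivalences. They form a
morphism of right $\cD$-modules. By Theorem \ref{cohen}, composition therefore maps $\cZ\circ\cL$ isomorphically onto the
whole open part of $H_\bullet(\SC)$. This part lies in $\OC$, because the class of a point is a composite of copies of
$n_{1,0}$ and $n_{0,2}$.
\end{proof}

\section{The OCHA operad and its planar part}\label{ocha}

We follow the gradings of \cite{Hoe09}, where edges of closed and open colour are called \emph{spatial} and
\emph{planar}. As a graded operad, $\OC_\infty$ is freely generated by the corollas
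\begin{itemize}
\item $l_n$, $n\geqs2$, of degree $3-2n$, with $n$ symmetric spatial inputs and a spatial output;
\item $n_{p,q}$, $2p+q\geqs2$, of degree $2-2p-q$, with $p$ symmetric spatial inputs, $q$ ordered planar inputs and a
planar output.
\end{itemize}
It has a basis of trees, each defined up to sign. No tree has positive degree, and a tree containing some $l_n$ has
negative degree.

The differential is an equivariant derivation of the form
\[ dT=\sum\pm\,T', \]
summed over all ways of splitting a vertex of $T$ into two generators joined by an edge \cite{KS06,Hoe09}. In particular
$l_2$, $n_{1,0}$ and $n_{0,2}$ are cocycles. All that the proof needs about the signs is that $d^2=0$, that $dl_3$ is the
Jacobi expression, and that
\begin{equation}\label{signs}
\begin{aligned}
dn_{1,1}&=n_{0,2}(n_{1,0}\otimes1)-n_{0,2}(1\otimes n_{1,0}),\\
dn_{0,3}&=n_{0,2}(n_{0,2}\otimes1)-n_{0,2}(1\otimes n_{0,2}).
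\end{aligned}
\end{equation}

We have $\OC_\infty=\cL_\infty\oplus\cN_\infty$, according to the colour of the root. Let
$\cM(p,q)\subset\cN_\infty$ be spanned by the trees with $p$ spatial leaves, $q$ planar leaves and no vertex $l_n$. Any tree of
$\cN_\infty$ is uniquely a tree of $\cM$ with trees of $\cL_\infty$ grafted on its spatial leaves. Thus
\begin{equation}\label{free}
\cN_\infty=\cM\circ\cL_\infty\qquad\text{as graded right $\cL_\infty$-modules.}
\end{equation}
On $\cM$ we write $d=d_0+d_1$, where $d_0$ creates a planar edge and $d_1$ creates a spatial edge, hence a vertex $l_n$.
Since $d$ never removes such a vertex, $d_0^2=0$. From now on $\cM$ carries the differential $d_0$.

The trees of degree $0$ are the composites of $n_{1,0}$ and $n_{0,2}$. Let $\varepsilon:\cM\to\cZ$ send each of them to
the class of a point, and all other trees to zero. This map is equivariant. It is a chain map by \eqref{signs}, since a
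tree of degree $-1$ in $\cM$ has one vertex $n_{1,1}$ or $n_{0,3}$ and all other vertices of degree $0$. Let
$\lambda:\cL_\infty\to\cL$ be the operad morphism which fixes $l_2$ and kills the other $l_n$.

\begin{thm}[\cite{GK94,Sta63}; see also the Appendix]\label{classical}
The following maps are quasi-isomorphisms:
\begin{enumerate}[a)]
\item $\lambda:\cL_\infty\to\cL$;
\item $\varepsilon:\cM(0,q)\to\cZ(0,q)$, for $q\geqs1$.
\end{enumerate}
\end{thm}

Part b) says that the associahedra are acyclic.

\section{The cohomology of $\cM(p,q)$}\label{trees}

In this section we draw only the planar edges of a tree of $\cM$, with the root at the bottom, and regard its spatial
leaves as \emph{marks} $1,\dots,p$ carried by the vertices. A vertex with $r$ marks and $m$ incoming edges must be
\emph{stable}: $2r+m\geqs2$. The root and the leaves count as edges, and the only edge of the tree without vertices counts
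as a leaf. Each edge has a left and a right \emph{side}. The edges at a vertex with $m$ incoming edges cut a neighbourhood
of that vertex into $m+1$ \emph{corners}.

\subsection{Forgetting a mark}
Assume $p\geqs1$ and $(p,q)\neq(1,0)$. The mark $p$ can be inserted in a tree $S$ of $\cM(p-1,q)$ in four ways:
\begin{enumerate}[i)]
\item $S_v$: put the mark on a vertex $v$;
\item $S_e$: put it on a new vertex $n_{1,1}$ subdividing an edge $e$;
\item $S_c$: put it on a new vertex $n_{1,0}$, attached in a corner $c$;
\item $S_a$: put it on a new vertex $n_{1,0}$, attached to a side $a$ of an edge by means of a new vertex $n_{0,2}$
subdividing that edge.
\end{enumerate}

Every tree of $\cM(p,q)$ arises from exactly one $S$ by exactly one insertion. Indeed, look at the vertex $u$ carrying the
mark $p$. If $u$ is stable without that mark, we are in case i). Otherwise $u$ is $n_{1,1}$, which is case ii), or
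$n_{1,0}$. In the latter event there is a vertex $w$ just below $u$, because $(p,q)\neq(1,0)$. Either $w$ is stable
without $u$, which is case iii), or $w$ is $n_{0,2}$, which is case iv).

We say that these trees lie \emph{over} $S$, and write $F_S$ for their span.

\begin{lem}\label{fibre}
The trees lying over trees with at least $j$ vertices span a subcomplex of $\cM(p,q)$. The graded complex associated with
this finite filtration is $\bigoplus_S(F_S,\partial)$, where
\begin{align*}
\partial S_v&=\sum_{e\text{ at }v}\pm S_e+\sum_{c\text{ at }v}\pm S_c,\\
\partial S_e&=\pm S_a\pm S_{a'}\qquad\text{($a,a'$ the two sides of $e$),}\\
\partial S_c&=\pm S_a\pm S_{a'}\qquad\text{($a,a'$ the two sides bounding $c$),}\\
\partial S_a&=0.
\end{align*}
\end{lem}

\begin{proof}
Let $T'$ lie over $S$. The trees $T$ for which $T'$ occurs in $d_0T$ are found by contracting an internal edge of $T'$.
If this edge touches no new vertex, it is an internal edge of $S$, and $T$ lies over the corresponding contraction of $S$,
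which has one vertex fewer. The remaining contractions give trees over $S$ itself:
\begin{itemize}
\item from $S_e$, the trees $S_v$ with $v$ an endpoint of $e$;
\item from $S_c$, the tree $S_v$ with $v$ the vertex of $c$;
\item from $S_a$, the tree $S_e$ with $e$ the edge of $a$, and the trees $S_c$ with $c$ a corner bounded by $a$.
\end{itemize}
Each of these is obtained once, so its coefficient is $\pm1$.
\end{proof}

\begin{exm}
Thicken $S$ to a ribbon, and cut the ribbon across each edge. The result is a cell decomposition of a disk, with a
2-cell for each vertex, a 1-cell for each edge and each corner, and a 0-cell for each side. Up to signs, Lemma
\ref{fibre} lists the boundaries of these cells. For $S=n_{1,0}$ we get $F_S=\cM(2,0)$, a bigon with 2-cell $n_{2,0}$.
\end{exm}

\subsection{The contour}
Walk once around $S$, from the left side of the root to its right side. The walk runs along each side exactly once, say
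in the order $a_0,\dots,a_N$. To pass from $a_{j-1}$ to $a_j$ it turns through a corner or around a leaf, which we call
$t_j$. Each corner and each leaf occurs exactly once among the $t_j$.

\begin{lem}\label{contour}
The complex $F_S/kS_{a_0}$ is acyclic.
\end{lem}

\begin{proof}
By Lemma \ref{fibre} we have
\begin{equation}\label{path}
\partial S_{t_j}=\pm S_{a_j}\pm S_{a_{j-1}}\qquad(1\leqs j\leqs N).
\end{equation}
So the $S_{t_j}$ and the $S_{a_j}$ span a subcomplex $B$. In $B/kS_{a_0}$ the differential is a square triangular matrix
with diagonal entries $\pm1$, and hence $B/kS_{a_0}$ is acyclic.

The edges which are not leaves are exactly the outgoing edges $o(v)$ of the vertices $v$. Therefore $F_S/B$ has the
basis $\{S_v,S_{o(v)}\}$, and in this quotient
\begin{equation}\label{inside}
\partial S_v=\pm S_{o(v)}+\sum_{w\text{ just above }v}\pm S_{o(w)}.
\end{equation}
This matrix is also triangular with diagonal entries $\pm1$, so $F_S/B$ is acyclic.
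\end{proof}

\begin{prop}\label{disk}
The map $\varepsilon:\cM\to\cZ$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Define $\iota:\cM(p-1,q)\to\cM(p,q)$ by $\iota(S)=S_{a_0}=n_{0,2}(n_{1,0}\otimes S)$, with the mark $p$ on the new vertex
$n_{1,0}$. It is injective, and it is a chain map because $n_{0,2}$ and $n_{1,0}$ are cocycles of degree $0$. Its cokernel
has a finite filtration whose graded pieces are sums of the acyclic complexes $F_S/kS_{a_0}$. So $\iota$ is a
quasi-isomorphism, and it takes trees of degree $0$ to trees of degree $0$. Induction on $p$ now reduces the claim to
$\cM(1,0)=k\,n_{1,0}$ if $q=0$, and to Theorem \ref{classical}\,b) if $q\geqs1$.
\end{proof}

\section{The quasi-isomorphism of $\cL_\infty$-modules}\label{quism}

The identification \eqref{free} does not respect the differentials, because of the term $d_1$. We correct it as follows.
Let $\sigma:\cZ(p,q)\to\cM(p,q)$ send the class of a point to the average of the trees of degree $0$. Then $\sigma$ is
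equivariant, $\varepsilon\sigma=1$, and $d\sigma=0$ for reasons of degree. By Proposition \ref{disk} there is a linear map
$h:\cM(p,q)\to\cM(p,q)$ of degree $-1$ such that
\[ d_0h+hd_0=1-\sigma\varepsilon. \]
After averaging over $S_p$, we may assume that $h$ is equivariant. Put
\[ \varphi=1+d_1h=\sigma\varepsilon+dh+hd_0\;:\;\cM\longrightarrow\cN_\infty. \]

\begin{prop}\label{split}
The formula $\Phi\big(x(y_1,\dots,y_r)\big)=\varphi(x)(y_1,\dots,y_r)$ defines an isomorphism of differential graded right
$\cL_\infty$-modules
\[ \Phi:(\cM,d_0)\circ(\cL_\infty,d)\longrightarrow(\cN_\infty,d). \]
\end{prop}

\begin{proof}
The second expression for $\varphi$ gives $d\varphi=dhd_0=\varphi d_0$. So $\varphi$ is an equivariant chain map, and
$\Phi$ is its extension to the free module. By \eqref{free}, $\Phi$ is an endomorphism of the underlying graded space. The
first expression for $\varphi$ shows that $1-\Phi$ raises the number of vertices $l_n$ by one. Thus $1-\Phi$ is nilpotent
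in each arity, and $\Phi$ has the inverse $\sum_{j\geqs0}(1-\Phi)^j$.
\end{proof}

Let $\cF\subset\OC_\infty$ be the suboperad generated by $l_2$, $n_{1,0}$ and $n_{0,2}$. It is free and consists of
cocycles. Let $\rho:\cF\to\OC$ be the surjective operad morphism sending each generator to the class of the same name.
The requirement in \cite{Hoe09} that $\mu$ extend the identity of $\OC$ means that $\mu$ extends $\rho$. The operad
$\cL_\infty$ acts on $\OC$ through $\lambda$.

\begin{thm}\label{main}
Define $\mu:\OC_\infty\to\OC$ by
\[ \mu=\lambda\ \text{ on }\cL_\infty,\qquad
\mu=(\varepsilon\circ\lambda)\,\Phi^{-1}:\cN_\infty\longrightarrow\cZ\circ\cL=\cN. \]
Then $\mu$ is a morphism of differential graded $\cL_\infty$-modules, on both sides, which extends $\rho$ and induces an
isomorphism in cohomology. The induced map $H^\bullet(\OC_\infty)\to\OC$ is an isomorphism of operads, and every chain map
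extending $\rho$ induces this same isomorphism.
\end{thm}

\begin{proof}
The equality $\cZ\circ\cL=\cN$ is Lemma \ref{target}. The map $\varepsilon\circ\lambda$ is a morphism of differential
graded right $\cL_\infty$-modules. It is a quasi-isomorphism by Proposition \ref{disk}, Theorem \ref{classical}\,a) and the
K\"unneth formula. By Proposition \ref{split}, $\mu$ is then a quasi-isomorphism of right modules. The left action of
$\cL_\infty$ is defined only on trees with spatial root, and there $\mu$ is the operad morphism $\lambda$.

Clearly $\mu=\rho$ on the trees of $\cF$ with spatial root. A tree of $\cF$ with planar root has the form
$T=x(y_1,\dots,y_r)$, with $x\in\cM$ of degree $0$ and the $y_i$ composites of $l_2$. The element $d_1hx$ has degree $0$ and
is a combination of trees containing some $l_n$, so it vanishes. Hence $\Phi T=T$, and
$\mu(T)=\varepsilon(x)(\lambda y_1,\dots,\lambda y_r)=\rho(T)$.

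Finally, the surjection $\rho$ is the composite of the operad morphism $\cF\to H^\bullet(\OC_\infty)$ with the bijection
$H^\bullet(\mu)$. So $\cF\to H^\bullet(\OC_\infty)$ is surjective. It follows that $H^\bullet(\mu)$ preserves compositions
and is determined by $\rho$.
\end{proof}

\begin{obs}
For reasons of degree, $\mu$ kills every corolla other than $l_2$, $n_{1,0}$ and $n_{0,2}$. Let
$U=n_{1,1}(1\otimes n_{1,0})$ and let $\tau$ exchange the two spatial leaves. With the signs of \cite{Hoe09},
\[ dn_{2,0}=n_{1,0}l_2+U+U\tau. \]
Since $\tau$ acts trivially on $\cN(2,q)$, this forces $\mu(U)=-\frac12n_{1,0}l_2$, the value prescribed in
\cite[Appendix B]{Hoe09}. That appendix sets $\mu=0$ on the trees outside the $\cL_\infty$-submodule generated by $\cF$ and
$U$. Further nonzero values are in fact needed: the same argument, applied to $n_{0,2}(n_{2,0}\otimes1)$, forces
\[ \mu\big(n_{0,2}(U\otimes1)\big)=-\tfrac12\,n_{0,2}(n_{1,0}l_2\otimes1)\neq0. \]
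The series $\Phi^{-1}$ supplies all such values. By Theorem \ref{main}, any other way of supplying them that gives a chain
map is a quasi-isomorphism as well.
\end{obs}

\appendix
\section{The two classical resolutions}

\begin{proof}[Proof of Theorem \ref{classical}]
In both cases we forget a leaf and filter as in Lemma \ref{fibre}.

a) Let $n\geqs2$. A tree of $\cL_\infty(n)$ arises from a unique tree $S$ of $\cL_\infty(n-1)$ by attaching the leaf $n$,
either to a vertex $v$, or to a new vertex $l_2$ subdividing an edge $e$. In the associated graded complex
$\partial S_v=\sum_{e\text{ at }v}\pm S_e$ and $\partial S_e=0$. The trees $S_e$ with $e$ a leaf span a subcomplex of
$\cL_\infty(n)$, which is the sum of $n-1$ copies of $\cL_\infty(n-1)$ with degrees lowered by one. On the graded pieces of
the quotient the differential is \eqref{inside}, so the quotient is acyclic. By induction, the cohomology of
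$\cL_\infty(n)$ is concentrated in the top degree $1-n$. There it is the span of the binary trees modulo the Jacobi
identity, which is $\cL(n)$.

b) Let $q\geqs2$. A tree of $\cM(0,q)$ arises from a unique tree $S$ of $\cM(0,q-1)$ by attaching a new first leaf, either
in a corner, or to a side by means of a new vertex $n_{0,2}$. The possible places are those visited by the contour before
it turns around the first leaf of $S$, that is, an initial segment $a_0,t_1,a_1,\dots,t_m,a_m$. In the associated graded
complex the differential is \eqref{path}. As in Proposition \ref{disk}, the map $S\mapsto n_{0,2}(1\otimes S)$ is therefore
a quasi-isomorphism $\cM(0,q-1)\to\cM(0,q)$. The induction starts with $\cM(0,1)=k$.
\end{proof}

\end{document}
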